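\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newcommand{\Mul}{\mathsf{Mul}}

\begin{document}

\title[Fast Subset Convolution by Halving]%
{Karatsuba Meets Leibniz:\\ Fast Subset Convolution by Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bj\"orklund, Husfeldt, Kaski,
and Koivisto that the \emph{subset convolution}
\[
  (f*g)(S)=\sum_{T\subseteq S}f(T)g(S\setminus T)
\]
of two functions on the subsets of an $n$-element set takes only
$O(n^22^n)$ operations in any ring. We allow the two sets in each term
to overlap, at the price of a formal factor $t$ for each common
element. The resulting product splits into two products of the same
kind and half the size, and the theorem follows by induction. The
proof uses no transform, inversion formula, inclusion--exclusion,
ranking by cardinality, or tensor power. It also shows that storage
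for $O(2^n)$ ring elements suffices, a factor of $n$ less than the
tables of the original algorithm occupy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Main Result}

Dynamic programming over the subsets of $N=\{1,2,\ldots,n\}$ often has
to combine two tables by trying every way of cutting a set in two. If
the tables $f$ and $g$ have entries in a ring, the task is to compute
their \emph{subset convolution}
\begin{equation}
\label{eq:sc}
  (f*g)(S)=\sum_{T\subseteq S}f(T)g(S\setminus T)\,,
  \qquad S\subseteq N\,.
\end{equation}
These sums have $3^n$ terms in all. Bj\"orklund, Husfeldt, Kaski, and
Koivisto~\cite{BHKK} showed, by means of ranked M\"obius transforms,
that $O(n^22^n)$ operations are nevertheless enough.

A more naive plan is divide and conquer. Cut each table into two
\emph{halves},
\begin{equation}
\label{eq:halves}
  f_0(S)=f(S)\,,\qquad f_1(S)=f(S\cup\{n\})\,,
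  \qquad S\subseteq N\setminus\{n\}\,.
\end{equation}
The halves of $f*g$ are $f_0*g_0$ and, as in the Leibniz rule,
$f_1*g_0+f_0*g_1$. This makes three subproblems and leads back to
$3^n$. Following Karatsuba~\cite{KO}, we can obtain both mixed terms
from the single product $(f_0+f_1)*(g_0+g_1)$, but removing the
unwanted term $f_1*g_1$ again costs a third subproblem.

The plan succeeds if we leave the unwanted term in place, mark it with
an indeterminate, and make it part of the problem to be solved. Two
subproblems then suffice. This proves the theorem of~\cite{BHKK}, with
a bound on storage added.

\begin{Thm}
\label{thm:main}
Over any ring, the subset convolution on an $n$-element set can be
computed with at most\/ $2(n+1)^22^n$ additions, subtractions, and
multiplications, while storing $O(2^n)$ ring elements at a time.
\end{Thm}

\subsection{Application to Integer Problems}

The applications in~\cite{BHKK}, such as Steiner trees and graph
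partitioning, are carried out over the integers, where the size of the
operands matters as well. The recursion keeps them small.

\begin{Thm}
\label{thm:int}
If the inputs are integers of absolute value at most $M\geq 1$, then
every ring element computed by the algorithm of
Theorem~\ref{thm:main} has absolute value at most $(n+1)8^nM^2$.
\end{Thm}

With fast integer multiplication~\cite{SS}, the running time is
therefore $2^n\log M$ up to polylogarithmic factors, as
in~\cite[Theorem~2]{BHKK}. The recursion can thus replace the original
algorithm in those applications.

\subsection{Related Research and Discussion}

The original proof~\cite{BHKK} separates each input into $n+1$ layers
by cardinality and computes the M\"obius transform of each layer with
Yates's algorithm~\cite{Yates}. It then convolves over the layers and
applies fast M\"obius inversion. Inclusion--exclusion shows that the
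surviving pairs of sets have the right union, and a cardinality
argument shows that they are disjoint. The textbook
account~\cite[Chapter~10]{Book} arranges the same steps around the
covering product. Stoian~\cite{Stoian}, with an idea related to one of
Cygan and Pilipczuk~\cite{CP}, keeps the layers and substitutes the
fast Fourier transform, which needs suitable roots of unity. Over
restricted rings the bound itself can be lowered:
Tomar~\cite[\S5.6]{Tomar} obtains $O(n^{3/2+\epsilon}2^n)$ operations
over commutative rings in which $30$ is a unit.

The closest earlier proof is that of Bj\"orklund and
Kaski~\cite[\S2]{BK}; see also Brand, Curticapean, Li, and
Pratt~\cite{BCLP}. It regards subset convolution as a Kronecker power
of a tensor of border rank two and applies Yates's algorithm to the
border decomposition. For $n=1$, our identity~\eqref{eq:two} is such a
decomposition, and it is well known. Passing from border
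decompositions to exact algorithms goes back to Bini~\cite{Bini}. In
computer algebra, Schost~\cite{Schost} and Bostan, Chowdhury, van der
Hoeven, and Schost~\cite{BCHS} multiply modulo an ideal by deforming
it and then evaluating and interpolating. In that language,
\eqref{eq:sc} is multiplication modulo the polynomials $x_i^2$, and
our product~\eqref{eq:star} is multiplication modulo the polynomials
$x_i^2-tx_i$. We recall this interpretation from programming-contest
expositions such as~\cite{Kulkov}. The case $t=1$ of our recursion is
folklore in the same community.

Thus the deformation is not new; our contribution is the shorter
argument. The proofs above transform the inputs, multiply, and
transform back. They must therefore define the transforms on all $2^n$
values, supply fast algorithms for them, and prove an identity that
locates the answer in the result. We take the deformed product itself,
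computed to a given precision, as the subject of the induction, and
these three steps disappear. What remains to be checked is whether one
element lies in the first set, in the second, or in both.

If the recursion is unrolled, the ranked M\"obius transforms reappear
as the coefficients of the polynomials at its leaves. The proof has no
use for this fact, and the algorithm never holds these tables of
$(n+1)2^n$ entries. Its polynomials are long only where its tables are
short, which accounts for the saving in storage.

\subsection{Organization}

Theorem~\ref{thm:main} is proved in
\S\S\ref{sect:product}--\ref{sect:algorithm}, without appeal to any
other result. In \S\ref{sect:variants} we read off some related
products, and in Section~\ref{sect:integers} we prove
Theorem~\ref{thm:int}.

\section{Subset Convolution by Halving over a Ring}

Let $R$ be any ring, commutative or not, and let $t$ be an
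indeterminate that commutes with $R$. A polynomial in $R[t]$ is stored
as a list of coefficients. Multiplication by $t$ and exact division by
$t$ shift the list and involve no ring operations.

\subsection{The Overlap Product}
\label{sect:product}

For functions $f$ and $g$ from the subsets of $N$ to $R[t]$, define
the \emph{overlap product} by
\begin{equation}
\label{eq:star}
  (f\star g)(S)=\sum_{U\cup V=S}t^{|U\cap V|}f(U)g(V)\,.
\end{equation}
Modulo $t$ only the disjoint pairs remain, so $f*g=(f\star g)\bmod t$
when $f$ and $g$ take values in $R$.

Let $n\geq 1$ and $h=f\star g$, and take halves as
in~\eqref{eq:halves}. If $n\notin U\cup V$, then $n$ lies in neither
set. Otherwise it lies in $U$ only, in $V$ only, or in both, and the
last case contributes a factor $t$. Hence
\[
  h_0=f_0\star g_0\,,\qquad
  h_1=f_1\star g_0+f_0\star g_1+t\,(f_1\star g_1)\,.
\]
Since $\star$ distributes over sums and commutes with multiplication
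by $t$, it follows that
\begin{equation}
\label{eq:two}
  h_0=f_0\star g_0\,,\qquad
  h_0+th_1=(f_0+tf_1)\star(g_0+tg_1)\,.
\end{equation}

\subsection{Fast Subset Convolution}
\label{sect:algorithm}

Given $k\geq 1$ and functions $f,g$ whose values have degree less than
$k$, the following procedure $\Mul(f,g,k)$ returns
$(f\star g)\bmod t^k$. If $n=0$, return
$f(\emptyset)g(\emptyset)\bmod t^k$. Otherwise compute
\[
  p=\Mul(f_0,\,g_0,\,k+1)\,,\qquad
  q=\Mul(f_0+tf_1,\,g_0+tg_1,\,k+1)\,,
\]
and return the function whose halves are $p\bmod t^k$ and $(q-p)/t$.

The arguments of both calls have degree less than $k+1$. By induction
on $n$ and~\eqref{eq:two}, we have $p=h_0\bmod t^{k+1}$ and
$q-p=(th_1)\bmod t^{k+1}$. So the procedure is correct, and
$\Mul(f,g,1)=f*g$.

At depth $d$ of the recursion there are $2^d$ calls, with tables of
$2^{n-d}$ entries and precision $k+d$. For $d<n$, each call forms the
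three half-size tables $f_0+tf_1$, $g_0+tg_1$, and $(q-p)/t$, using at
most $k+d$ ring operations per entry. For $d=n$, each call multiplies
two polynomials modulo $t^{n+k}$, which takes
$1+3+\cdots+(2(n+k)-1)=(n+k)^2$ operations by the schoolbook rule. The
total is at most
\begin{equation}
\label{eq:cost}
  3\cdot 2^{n-1}\sum_{d=0}^{n-1}(k+d)+(n+k)^22^n
  \;\leq\;2(n+k)^22^n\,.
\end{equation}
At any time at most one call is active at each depth $d$, and it holds
$O((k+d)2^{n-d})$ ring elements. Summed over $d$, this is $O(k2^n)$.
Taking $k=1$ proves Theorem~\ref{thm:main}.\qed

\subsection{Variants and Extensions}
\label{sect:variants}

Let $f$ and $g$ take values in $R$. The coefficient of $t^\ell$ in
$(f\star g)(S)$ is the sum of $f(U)g(V)$ over the pairs with
$U\cup V=S$ and $|U\cap V|=\ell$. These products with a prescribed
intersection size are mentioned in~\cite[\S2.5]{BHKK}, and the case
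$\ell=1$ is used in that paper for spanning trees in hypergraphs.
By~\eqref{eq:cost}, the single call $\Mul(f,g,n+1)$ computes them for
all $\ell=0,1,\ldots,n$ in $O(n^22^n)$ ring operations.

Setting $t=1$ in~\eqref{eq:star} gives the covering product. In this
case \eqref{eq:two} is a recursion on tables of ring elements, with
$2^n$ multiplications and $3n2^{n-1}$ additions and subtractions.

\section{The Ring of Integers}
\label{sect:integers}

It remains to prove Theorem~\ref{thm:int}. Each coefficient passed to
a recursive call is a sum of at most two coefficients of the caller's
arguments. Hence the arguments at depth $d$ have coefficients of
absolute value at most $2^dM$. At depth $n$, every number computed is
a sum of at most $n+1$ products of two such coefficients, so its
absolute value is at most $(n+1)4^nM^2$. On the way back, each of the
$n$ levels only copies coefficients and subtracts them in pairs, which
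at most doubles the bound. This gives $(n+1)8^nM^2$.\qed

\begin{thebibliography}{99}

\bibitem{Bini}
D.~Bini,
Relations between exact and approximate bilinear algorithms.
Applications,
\emph{Calcolo} 17 (1980), 87--97.

\bibitem{BHKK}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, M.~Koivisto,
Fourier meets M\"obius: fast subset convolution,
\emph{Proc.\ STOC 2007}, 67--74; arXiv:cs/0611101.

\bibitem{BK}
A.~Bj\"orklund, P.~Kaski,
The asymptotic rank conjecture and the set cover conjecture are not
both true,
\emph{Proc.\ STOC 2024}; arXiv:2310.11926.

\bibitem{BCHS}
A.~Bostan, M.~Chowdhury, J.~van der Hoeven, \'E.~Schost,
Homotopy techniques for multiplication modulo triangular sets,
arXiv:0901.3657, 2009.

\bibitem{BCLP}
C.~Brand, R.~Curticapean, B.~Li, K.~Pratt,
Faster convolutions: Yates and Strassen revisited,
arXiv:2505.22410, 2025.

\bibitem{Book}
M.~Cygan, F.~V.~Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx,
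M.~Pilipczuk, M.~Pilipczuk, S.~Saurabh,
\emph{Parameterized Algorithms}, Springer, 2015.

\bibitem{CP}
M.~Cygan, M.~Pilipczuk,
Exact and approximate bandwidth,
\emph{Theoret.\ Comput.\ Sci.} 411 (2010), 3701--3713.

\bibitem{KO}
A.~Karatsuba, Yu.~Ofman,
Multiplication of multidigit numbers on automata,
\emph{Dokl.\ Akad.\ Nauk SSSR} 145 (1962), 293--294.

\bibitem{Kulkov}
O.~Kulkov (adamant),
Subset convolution interpretation,
Codeforces blog post (cited from memory).

\bibitem{SS}
A.~Sch\"onhage, V.~Strassen,
Schnelle Multiplikation gro{\ss}er Zahlen,
\emph{Computing} 7 (1971), 281--292.

\bibitem{Schost}
\'E.~Schost,
Multivariate power series multiplication,
\emph{Proc.\ ISSAC 2005}, 293--300.

\bibitem{Stoian}
M.~Stoian,
Did Fourier really meet M\"obius? Fast subset convolution via FFT,
arXiv:2404.18522, 2024.

\bibitem{Tomar}
T.~S.~Tomar,
Lower bounds for inner product and Kronecker powers: composite moduli,
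threshold gates, and linear circuits of every depth,
arXiv:2612.00720, 2026.

\bibitem{Yates}
F.~Yates,
\emph{The Design and Analysis of Factorial Experiments},
Imperial Bureau of Soil Science, Harpenden, 1937.

\end{thebibliography}

\end{document}
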